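\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbf F_p}
\newcommand{\ri}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\D}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RHom}{R\mathrm{Hom}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

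\begin{document}

\title[The diagonal class and the Jacquet-Langlands functor]{The diagonal class, and duality for the $p$-adic Jacquet-Langlands functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hansen-Mann duality theorem for Scholze's $p$-adic Jacquet-Langlands functor, together with Scholze's finiteness and primitive comparison theorems. All three are read off from one cohomology class on the square of the stack $[\mathbf P^{n-1}/K]$. The argument takes place in ordinary \'etale cohomology, with no solid modules and no six functor formalism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prologue}

Three general theorems govern the mod $p$ Jacquet-Langlands functor: it preserves admissibility, it satisfies a primitive comparison theorem, and it commutes with duality. Scholze \cite{Sch18} proved the first two by a Cartan-Serre argument with shrinking covers. Hansen and Mann \cite{HM22} proved the third, and recovered the first two along the way. Their proof rests on the six functor formalism for solid almost $\ri^+/p$-modules \cite{Man22}, on the Poincar\'e duality and Riemann-Hilbert theorems in that formalism, and on a criterion which detects admissibility through solid biduals. We know of no other proof of the duality theorem.

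The purpose of this paper is to prove all three theorems without that machinery. Our model is a classical argument for a compact oriented manifold. If the class of the diagonal is written as a finite sum $\sum v_k'\otimes v_k$, then $v=\sum\pm\langle v,v_k'\rangle v_k$ for every class $v$, and both finiteness and Poincar\'e duality follow. We show that this argument can be run for Scholze's sheaves, although they have infinite rank.

\subsection{Context and duality}

Let $F/\mathbf Q_p$ be finite, let $C$ be a completed algebraic closure of $F$, and let $n\geq 2$. Put $G=\GL_n(F)$, $d=n-1$ and $P=\mathbf P^d_C$, and write $D$ for the central division algebra over $F$ with invariant $1/n$. The Lubin-Tate space at infinite level $\mathcal M_\infty$ is a $D^\times$-equivariant $G$-torsor over $P$. A complex $A$ of smooth $\Fp$-representations of $G$ therefore descends to an equivariant complex of \'etale sheaves $\cF_A$ on $P$. Scholze's functor is
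\[
\cJ\colon \D(G)\to\D(D^\times),\qquad \cJ(A)=R\Gamma(P,\cF_A).
\]
Here $\D(H)$, for a $p$-adic Lie group $H$, is the derived category of smooth $\Fp$-representations. Let $\D_\adm(H)$ consist of the complexes with admissible cohomology, and let $\cS_H$ be the derived internal Hom into the trivial representation $\one$. This is Kohlhaase's duality functor \cite{Koh17}, by \cite[\S\S2--3]{SS23}. Cup product, evaluation, and projection to the top cohomology of $P$ give a pairing
\[
\cJ(A)\otimes\cJ(\cS_GA)\to\cJ(\one)\to\one[-2d](-d),
\]
and hence a natural map $\phi_A\colon\cJ(\cS_GA)[2d](d)\to\cS_{D^\times}(\cJ(A))$. The following statement comprises Theorems 1.2 and 4.2 of \cite{HM22}; for the solid formulation of (ii), see Remark \ref{solid}.

\begin{thm}\label{main}
Let $A\in\D_\adm(G)$.
\begin{enumerate}
\item[(i)] $\cJ(A)$ lies in $\D_\adm(D^\times)$, and is bounded if $A$ is.
\item[(ii)] For all $i$, the map $H^i(P,\cF_A)\otimes\ri_C/p\to H^i(P,\cF_A\otimes\ri^+/p)$ is an almost isomorphism.
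\item[(iii)] The map $\phi_A$ is an isomorphism. Thus $\cS_{D^\times}\circ\cJ\cong(\cJ\circ\cS_G)[2n-2](n-1)$ on $\D_\adm(G)$.
\end{enumerate}
\end{thm}

We now outline the proof. Take $A$ bounded, let $K\subset D^\times$ be a small compact open subgroup, and put $X=[P/K]$ and $N=2d+\dim K$. The diagonal of $X$ has a cycle class, and this class defines a morphism $p_1^*\cF_A\to p_2^*\cF_A[N]$ on $X\times X$. If $\cF_A$ had finite rank, such a morphism would automatically be a class in
\[
H^N(X\times X,\cF_{\cS_GA}\boxtimes\cF_A).
\]
The main point of the paper is that this remains true for admissible $A$ (Proposition \ref{kernel}).

To prove it we pass to the Drinfeld side, where $X$ is covered by quotients $[U/H]$ with $U$ a quasicompact smooth rigid space and $H\subset G$ compact open. The mod $p$ cohomology of $U$ is typically infinite-dimensional. However, every element of $G$ close enough to $1$ is joined to the identity by a large disc of maps $U\to U$, and Kummer theory shows that it acts trivially on all of this cohomology (Proposition \ref{rigid}). What is left is Poincar\'e duality for the group $H$.

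After tensoring with $\ri^+/p$ a K\"unneth formula holds, and the classical argument applies. It gives almost finite generation and nondegeneracy of the cup product pairing. Frobenius then carries both statements back to $\Fp$-coefficients.

\subsection{Earlier work}

The closest precedent for the method is the diagrammatic proof of Poincar\'e duality by Li, Reinecke and Zavyalov \cite{LRZ24}, which builds on \cite{Zav23} and was extended to $\mathbf Q_p$-local systems in \cite{LNRZ26}. Those papers build a coevaluation map from the diagonal class and a K\"unneth formula, for dualizable coefficients. Proposition \ref{kernel} is our substitute for dualizability. Its form is suggested by the K\"unneth characterization of local acyclicity \cite{LZ22}, and by the treatment of admissible representations as suave objects in \cite{HeM24}.

The idea of using both towers is Scholze's \cite{Sch18}. The pairing which defines $\phi_A$ appears in \cite[\S4.1]{HM22}, as does the idea of proving finiteness and duality together. Proposition \ref{rigid} is in the spirit of Suslin rigidity \cite{Sus83} and of Berkovich's continuity theorem \cite{Ber94}. Lemma \ref{frobenius} is a variant of the Frobenius argument in \cite[Lemma 2.12 and Theorem 5.1]{Sch13}.

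No result of \cite{HM22} or \cite{Man22} is used to prove Theorem \ref{main}, and neither is the finiteness theorem of \cite{Sch18}. We take as known the geometry of the two towers, the foundations of \'etale cohomology, and the facts about $p$-adic Lie groups recalled in \S\ref{smoothreps}. We also use the primitive comparison theorem of \cite{Sch13}, but only for the constant sheaf $\Fp$ on projective space.

\subsection{A word on notation}

Spaces, stacks and their products are taken over $C$, and we drop the underlines on groups. For a small v-stack $Z$ we write $\D(Z)=\D_{\text{\'et}}(Z,\Fp)$, as in \cite{Sch17}. These categories satisfy v-descent, and cohomology in them may be computed on the v-site. We often omit pullbacks along projections, and we ignore signs caused by commuting shifts. From now on we fix an isomorphism $\Fp(1)\cong\Fp$; the map $\phi_A$ does not depend on it.

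A compact $p$-adic Lie group is called \emph{small} if it is pro-$p$ and torsion-free. In any $p$-adic Lie group, the small open subgroups form a neighborhood basis of $1$.

\section{Geometric preparations}

\subsection{Recollections on the two towers}

The action of $D^\times$ on $P$ comes from a continuous homomorphism $D^\times\to\GL_n(C)$. The space $\mathcal M_\infty$ is also a $G$-equivariant $D^\times$-torsor over Drinfeld's open subspace of $\mathbf P^d_C$, on which $G$ acts by restriction of an algebraic action of $\GL_n$ \cite{SW13}. Fix a small open subgroup $K\subset D^\times$, and put
\[
Y=\mathcal M_\infty/K,\qquad X=[P/K]=[Y/G].
\]
Then $Y$ is a separated rigid space with a $G$-equivariant \'etale map $\pi\colon Y\to\mathbf P^d_C$. Quasicompact open subsets of $Y$ have open stabilizers in $G$ \cite[\S2]{Sch18}. Viewed on $X$, the complex $\cF_A$ is the pullback of $A$ along $[Y/G]\to BG$.

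We will use the Hochschild-Serre formalism in the following form. Let $Z$ be a quasicompact separated rigid space, or the quotient of one by a profinite group, and let a compact $p$-adic Lie group $H$ act continuously on $Z$. For $\cG\in\D^+([Z/H])$, the \'etale pushforward of $\cG$ to $BH$ is an object of $\D^+(H)$. Its underlying complex is
\begin{equation}\label{colim}
\varinjlim_{H'\subset H\text{ open}}R\Gamma([Z/H'],\cG)=R\Gamma(Z,\cG),
\end{equation}
by continuity of \'etale cohomology \cite[\S2]{Sch18}, \cite[Proposition 14.9]{Sch17}. For $V\in\D^b(H)$ we have
\begin{equation}\label{HS}
\RHom_{[Z/H]}(V,\cG)=\RHom_H(V,R\Gamma(Z,\cG)),\qquad R\Gamma(Z,V\otimes\cG)=V\otimes R\Gamma(Z,\cG).
\end{equation}
The first formula is adjunction. The second holds because the cohomology of $Z$ commutes with direct sums.

\subsection{Rigidity}

Let $\mathbf B$ be the closed unit disc, with coordinate $z$.

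\begin{lem}\label{disc}
Let $Z$ be a small v-stack, and let $\cG\in\D^b(Z)$ have v-locally constant cohomology sheaves. Then the sections $z=0$ and $z=p^2$ induce the same map $H^*(\mathbf B\times Z,\cG)\to H^*(Z,\cG)$.
\end{lem}

\begin{proof}
Let $\mathbf B'\subset\mathbf B$ be the disc $|z|\leq|p^2|$. Consider first a geometric point $\Spa(C',C'^+)$. The $\Fp$-cohomology of $\mathbf B$ over this point is that of $\Spec C'\langle z\rangle$ \cite[Corollary 3.2.3]{Hub96}. It is $\Fp$ in degree $0$, and by Kummer theory it is the group of units of $C'\langle z\rangle$ modulo $p$-th powers in degree $1$. It vanishes in higher degrees (\cite[\S6.1]{Ber93}; see also \cite[Remark 7.4]{BM21}). A unit has the form $a(1+zu)$ with $a\in C'^\times$ and $\|u\|<1$. On $\mathbf B'$ we have $\|zu\|<|p|^2\leq|p|^{p/(p-1)}$, so the binomial series gives a $p$-th root of the unit. Thus restriction to $\mathbf B'$ kills $H^1$.

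Let $b$ and $b'$ be the projections from $\mathbf B\times Z$ and $\mathbf B'\times Z$ to $Z$, and form pushforwards on the v-site. This site has a basis of strictly totally disconnected spaces, whose connected components are geometric points. By continuity and the previous paragraph, the zero section gives a splitting
\[
Rb_*\Fp=\Fp\oplus R^1b_*\Fp[-1],
\]
there is a similar splitting for $b'$, and the restriction map $Rb_*\Fp\to Rb'_*\Fp$ is $\id\oplus0$. Both sections factor through $\mathbf B'$, so they induce the same map $Rb_*\Fp\to\Fp$. Now tensor with $\cG$. The map $\cG\otimes Rb_*\Fp\to Rb_*b^*\cG$ is an isomorphism, since this can be checked for a constant sheaf and $b$ is qcqs.
\end{proof}

\begin{prop}\label{rigid}
Let $U\subset Y$ be a quasicompact open subset, and let $A\in\D^b(G)$. Then some open subgroup of $G$ stabilizes $U$ and acts trivially on $H^*(U\times X,p_2^*\cF_A)$.
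\end{prop}

\begin{proof}
For $r\geq1$ let $\mathbf H_r\subset\GL_{n,C}^{\mathrm{an}}$ be the polydisc of matrices congruent to $1$ modulo $p^r$, and let $G_r=1+p^rM_n(\ri_F)$. Consider the map $\mathbf H_r\times U\to\mathbf P^d_C$ given by $(g,u)\mapsto g\pi(u)$. Over the limit $\varprojlim_r\mathbf H_r\times U=\{1\}\times U$, the identity lifts this map along $\pi|_U$. Quasicompact separated \'etale maps, and morphisms between them, spread out along such limits \cite[Proposition 11.23]{Sch17}. So for large $r$ there is a lift
\[
\alpha\colon\mathbf H_r\times U\to U\qquad\text{with }\alpha(1,u)=u.
\]
For large $r$ the group $G_r$ stabilizes $U$. Its action and $\alpha|_{G_r\times U}$ are two lifts which agree on $\{1\}\times U$, so by the same result they agree once $r$ is large enough.

For $g\in G_{r+2}$, define $\sigma\colon\mathbf B\times U\to U$ by
\[
\sigma(z,u)=\alpha\bigl(1+zp^{-2}(g-1),\,u\bigr).
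\]
This is the identity at $z=0$, and it is $g$ at $z=p^2$. Given $x\in H^*(U\times X,p_2^*\cF_A)$, apply Lemma \ref{disc} to the class $(\sigma\times\id)^*x$, with $Z=U\times X$. We get $x=g^*x$.
\end{proof}

\subsection{Cohomology with $\ri^+/p$-coefficients}\label{plus}

Put $\Lambda=\ri_C/p$ and $\oo=\ri_{C^\flat}$, and choose $t\in\oo$ with $\oo/t=\Lambda$. For $Z=P$, $X$ or $X\times X$, let $\ri^+/p$ be the usual (equivariant) \'etale sheaf \cite[\S2]{Sch18}. Its formation commutes with quasi-pro-\'etale pullback, and in particular with closed immersions. We write
\[
R\Gamma^+(Z,\cG)=R\Gamma(Z,\cG\otimes\ri^+/p)\in\D(\Lambda).
\]

Choose a quasi-pro-\'etale hypercover $S_\bullet\to X$ by strictly totally disconnected spaces. Each $S_i$ has no higher \'etale cohomology, and the $G$-torsor is trivial over it. For a bounded complex $A$ of smooth representations, let $M(A)$ be the total complex of $\Gamma(S_\bullet,\cF_A\otimes\ri^{\flat+})$. Its terms are finite sums of modules $A^j\otimes_{\Fp}\ri^{\flat+}(S_i)$. So $M(A)$ is a complex of torsion-free $\oo$-modules, it carries a bijective Frobenius $\varphi$, and
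\[
R\Gamma^+(X,\cF_A)=M(A)/t.
\]

\begin{lem}\label{kunneth}
For $A,A'\in\D^b(G)$, the external product
\[
R\Gamma^+(X,\cF_{A'})\otimes^L_\Lambda R\Gamma^+(X,\cF_A)\to R\Gamma^+(X\times X,\cF_{A'}\boxtimes\cF_A)
\]
is an almost isomorphism.
\end{lem}

\begin{proof}
Each $S_i\times S_j$ is affinoid perfectoid. Its $\ri^+/p$-cohomology is almost isomorphic to $\ri^+(S_i)/p\otimes_\Lambda\ri^+(S_j)/p$, placed in degree zero \cite[Propositions 6.18 and 7.13]{Sch12}. By descent along $S_\bullet\times S_\bullet$, the target is almost computed by $M(A')/t\otimes_\Lambda M(A)/t$. This is the derived tensor product, because a complex of torsion-free modules over the valuation ring $\oo$ is K-flat, and K-flatness survives base change.
\end{proof}

An $\oo$-module $E$ is \emph{almost finitely generated} if, for each $\epsilon$ in the maximal ideal, $\epsilon E$ lies in a finitely generated submodule of $E$. This property passes to submodules \cite[\S2]{Sch13}.

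\begin{lem}\label{frobenius}
Let $A\in\D^b(G)$, and suppose that all cohomology groups of $R\Gamma^+(X,\cF_A)$ are almost finitely generated. Then each $H^i(X,\cF_A)$ is finite, and $R\Gamma(X,\cF_A)\otimes\Lambda\to R\Gamma^+(X,\cF_A)$ is an almost isomorphism.
\end{lem}

\begin{proof}
Let $M$ be the termwise $t$-adic completion of $M(A)$, and put $E^i=H^i(M)$ and $s=t^{1/p}$. The module $E^i/t$ embeds in $H^i(M/t)$, so it is almost finitely generated. Hence there are cocycles $x_1,\dots,x_m$ such that every cocycle $x$ of degree $i$ satisfies an equation
\[
sx=\textstyle\sum a_kx_k+\partial w+(t/s)\,sx',
\]
with $a_k\in\oo$ and $x'$ another cocycle. Iterating and using completeness, we find that $sE^i$ lies in the span of the $x_k$. In particular $E^i[1/t]$ is finite-dimensional over $C^\flat$.

The map $\varphi-1$ is surjective on $\ri^\flat(S_j)$, with kernel the locally constant $\Fp$-valued functions. It is bijective on $t^a\ri^{\flat+}(S_j)$ for every $a\geq1$. The terms of $M[1/t]$ consist of families of elements of the rings $\ri^\flat(S_j)$ which tend to zero. We therefore have an exact sequence of complexes
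\[
0\to\Gamma(S_\bullet,\cF_A)\to M[1/t]\xrightarrow{\varphi-1}M[1/t]\to0.
\]
By Lang's theorem, $E^i[1/t]$ has a basis fixed by $\varphi$, so $\varphi-1$ is surjective on it. The long exact sequence now shows that $H^i(X,\cF_A)$ is finite, and that
\[
H^i(X,\cF_A)\otimes\oo\to E^i
\]
becomes bijective after inverting $t$. This map is thus injective with torsion cokernel. Since $sE^i$ lies in a finitely generated module, the cokernel is killed by some $t^a$. Since $\varphi$ is bijective on the cokernel, it is then killed by $t^{a/p^k}$ for all $k$. So $\Gamma(S_\bullet,\cF_A)\otimes\oo\to M$ is an almost quasi-isomorphism of torsion-free complexes, and we reduce it modulo $t$.
\end{proof}

\section{Representation-theoretic preparations}

\subsection{Smooth representations}\label{smoothreps}

Let $H$ be a $p$-adic Lie group. We need the following facts from \cite{Koh17} and \cite[\S3 and Corollary 4.12]{SS23}. The functor $\cS=\cS_H$ has finite cohomological amplitude and commutes with restriction to open subgroups. It preserves $\D^b_\adm(H)$, and $A\cong\cS\cS A$ on this category. For any small open $H'\subset H$, a complex $A$ lies in $\D^b_\adm(H)$ if and only if $H^*(H',A)$ has finite total dimension.

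Now let $H$ be small, of dimension $h$. By theorems of Lazard and Serre \cite{Laz65}, \cite[\S I.4.5]{Ser97}, it is a Poincar\'e group. That is, it has cohomological dimension $h$, the algebra $H^*(H,\Fp)$ is finite-dimensional, $H^h(H,\Fp)\cong\Fp$, and the cup product into this group is perfect. So for a vector space $V$ with trivial action there is a trace map $R\Gamma(H,V)\to V[-h]$. The next lemma is a standard consequence.

\begin{lem}\label{lazard}
For $A\in\D^b(H)$ and $V$ as above, the trace induces an isomorphism
\[
\RHom_H(A,V)\cong\RHom_{\Fp}(R\Gamma(H,A),V)[-h].
\]
In particular $R\Gamma(H,\cS A)\cong R\Gamma(H,A)^*[-h]$.
\end{lem}

\begin{proof}
For $A=\one$ this is the perfectness of the cup product. Both sides are exact in $A$, and turn filtered colimits of representations into homotopy limits. As $H$ is pro-$p$, every smooth representation is a filtered union of iterated extensions of $\one$.
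\end{proof}

\begin{lem}\label{almosttrivial}
Let $H$ be small, $A\in\D^b_\adm(H)$ and $W\in\D^+(H)$. Suppose that each $H^i(W)$ is fixed pointwise by some open subgroup. Then evaluation induces an isomorphism
\[
R\Gamma(H,\cS A\otimes W)\to\RHom_H(A,W).
\]
\end{lem}

\begin{proof}
Since $A$ and $\cS A$ are bounded, any given cohomology group of either side depends only on a bounded truncation of $W$. So we may take $W$ to be a single representation. Then $H$ acts on $W$ through a finite $p$-group, whose augmentation ideal is nilpotent, so we may assume that the action is trivial. By Lemma \ref{lazard}, the map is now a shift of
\[
R\Gamma(H,A)^*\otimes W\to\RHom_{\Fp}(R\Gamma(H,A),W).
\]
This is an isomorphism because $H^*(H,A)$ is finite-dimensional.
\end{proof}

\subsection{Sheaves attached to admissible representations}

For $A\in\D^b_\adm(G)$, we abbreviate $\cF=\cF_A$ and $\cF'=\cF_{\cS A}$. There is an evaluation map $\cF\otimes\cF'\to\Fp$.

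\begin{prop}\label{kernel}
Evaluation induces an isomorphism
\[
R\Gamma(X\times X,\cF'\boxtimes\cF)\to\RHom_{X\times X}(p_1^*\cF,p_2^*\cF).
\]
\end{prop}

\begin{proof}
By a \emph{chart} we mean a map $[U/H]\to[Y/G]=X$, where $U\subset Y$ is a quasicompact open subset and $H\subset G$ is a small open subgroup stabilizing $U$. Charts are \'etale and cover $X$. Since $Y$ is separated, the fiber product
\[
[U/H]\times_X[U'/H']=\coprod_{g\in H\backslash G/H'}\bigl[(U\cap gU')/(H\cap gH'g^{-1})\bigr]
\]
is a disjoint union of charts. Both sides of the proposition satisfy \'etale descent in the first factor of $X\times X$. It therefore suffices to prove the statement with $[U/H]\times X$ in place of $X\times X$.

Put $W=R\Gamma(U\times X,p_2^*\cF)\in\D^+(H)$. By \eqref{HS}, the map in question is then
\[
R\Gamma(H,\cS A\otimes W)\to\RHom_H(A,W).
\]
Proposition \ref{rigid} shows that $W$ satisfies the hypothesis of Lemma \ref{almosttrivial}.
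\end{proof}

\section{Duality}

\subsection{The class of the diagonal}

Put $e=\dim K$ and $N=2d+e$. The $\Fp$-cohomology of $P$ and of $P\times P$ agrees with that of the corresponding schemes \cite[Theorem 3.7.2]{Hub96}. By \eqref{HS}, the algebra $H^*(X,\Fp)$ is then finite-dimensional and lives in degrees $[0,N]$. We have $H^0(X,\Fp)=\Fp$, and
\[
H^N(X,\Fp)=H^e(K,H^{2d}(P,\Fp))
\]
is a line, with a generator $\eta$ given by the two trace maps. The K\"unneth formulas for $P\times P$ and for $K\times K$ give $H^*(X\times X,\Fp)=H^*(X,\Fp)\otimes H^*(X,\Fp)$.

The diagonal $\Delta$ of $X$ factors as
\[
X\xrightarrow{\ \iota\ }[(P\times P)/K]\xrightarrow{\ q\ }[(P\times P)/(K\times K)]=X\times X.
\]
Here $\iota$ is a closed immersion. On equivariant sheaves, $q_*$ is smooth induction from the diagonal subgroup. In particular $q_*\Fp$ is the sheaf attached to the representation $I=\mathrm{Ind}_K^{K\times K}\one$. Both $\iota_*$ and $q_*$ are exact and satisfy the projection formula, so
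\begin{equation}\label{projection}
\Delta_*\Fp\otimes\cG=\Delta_*\Delta^*\cG\qquad\text{for all }\cG\in\D^+(X\times X).
\end{equation}

\begin{lem}\label{diagonal}
There is a morphism $\gamma\colon\Delta_*\Fp\to\Fp[N]$ with the following property. If $[\Delta]\in H^N(X\times X,\Fp)$ denotes the composite $\Fp\to\Delta_*\Fp\to\Fp[N]$, then the K\"unneth component of $[\Delta]$ in bidegree $(N,0)$ is $\eta\otimes1$.
\end{lem}

\begin{proof}
In algebraic \'etale cohomology, the diagonal of the scheme $\mathbf P^d_C\times\mathbf P^d_C$ has a $\GL_n$-equivariant cycle class. Analytifying and pulling back along $K\to\GL_n(C)$, we get a morphism $\mathrm{cl}\colon\iota_*\Fp\to\Fp[2d]$ on $[(P\times P)/K]$. It induces the Gysin isomorphism $H^{2d}(P)\to H^{4d}(P\times P)$.

By Shapiro's lemma $H^e(K\times K,I)=H^e(K,\Fp)$, which is a line. So Lemma \ref{lazard}, applied to $K\times K$, provides a morphism $\theta\colon I\to\one[e]$ which induces an isomorphism $H^e(K\times K,I)\to H^{2e}(K\times K,\Fp)$. Let $\gamma$ be the composite
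\[
\Delta_*\Fp=q_*\iota_*\Fp\xrightarrow{\ \mathrm{cl}\ }q_*\Fp[2d]\xrightarrow{\ \theta\ }\Fp[N].
\]
By \eqref{HS}, the induced map $H^N(X,\Fp)\to H^{2N}(X\times X,\Fp)$ on top cohomology is
\[
H^e(K,H^{2d}(P))\to H^e(K,H^{4d}(P\times P))\to H^{2e}(K\times K,H^{4d}(P\times P)),
\]
and both arrows are isomorphisms. This map sends $\eta=\Delta^*p_2^*\eta$ to $[\Delta]\cup p_2^*\eta$, which is therefore nonzero. Only the component of $[\Delta]$ in bidegree $(N,0)$ contributes to this product. That component is thus a nonzero multiple of $\eta\otimes1$, and we rescale $\gamma$.
\end{proof}

\subsection{The main result}

Let $A\in\D^b_\adm(G)$, and put $\Gamma=R\Gamma^+(X,\cF)$ and $\Gamma'=R\Gamma^+(X,\cF')$. We work in the derived category of almost $\Lambda$-modules, and tensor products of such complexes are derived.

The map $H^i(P,\Fp)\otimes\Lambda\to H^i(P,\ri^+/p)$ is an almost isomorphism \cite[Theorem 5.1]{Sch13}. Taking $K$-cohomology gives $R\Gamma^+(X,\Fp)\cong R\Gamma(X,\Fp)\otimes\Lambda$. Projection onto the coefficient of $\eta$ therefore defines a trace $\tau\colon R\Gamma^+(X,\Fp)\to\Lambda[-N]$. Composing cup product and evaluation with $\tau$, we get a pairing
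\[
\ev\colon\Gamma\otimes\Gamma'\to\Lambda[-N].
\]
All three parts of Theorem \ref{main} will follow from the next statement.

\begin{prop}\label{zigzag}
There is a morphism $\coev\colon\Lambda[-N]\to\Gamma'\otimes\Gamma$ such that the composite
\[
\Gamma[-N]\xrightarrow{\ \id\otimes\coev\ }\Gamma\otimes\Gamma'\otimes\Gamma\xrightarrow{\ \ev\otimes\id\ }\Gamma[-N]
\]
is the identity.
\end{prop}

\begin{proof}
Using \eqref{projection}, define two morphisms
\[
c_j\colon p_j^*\cF\to\Delta_*\cF=\Delta_*\Fp\otimes p_2^*\cF\xrightarrow{\ \gamma\otimes\id\ }p_2^*\cF[N],\qquad j=1,2,
\]
where the first arrow is restriction to the diagonal. Lemma \ref{kunneth} identifies $R\Gamma^+(X\times X,p_2^*\cF)$ with $R\Gamma^+(X,\Fp)\otimes\Gamma$, so we can form the endomorphisms
\[
T_j\colon\Gamma\xrightarrow{\ p_j^*\ }R\Gamma^+(X\times X,p_j^*\cF)\xrightarrow{\ c_j\ }R\Gamma^+(X,\Fp)\otimes\Gamma[N]\xrightarrow{\ \tau\otimes\id\ }\Gamma.
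\]

We first claim that $T_1=T_2$. By \eqref{projection} and the equality $\Delta^*(\ri^+/p)=\ri^+/p$, we have $R\Gamma^+(X\times X,\Delta_*\cF)=\Gamma$. Under this identification, pullback along $p_j$ followed by restriction to the diagonal is the identity of $\Gamma$, for either $j$. The remaining arrows in $T_j$ do not depend on $j$, and the claim follows.

Next, $c_2$ is cup product with $[\Delta]$. The trace $\tau$ kills $H^a(X,\Fp)$ for $a<N$, so only the component $\eta\otimes1$ of $[\Delta]$ contributes to $T_2$. Hence $T_2=\id$.

Finally, Proposition \ref{kernel} gives a class $\delta\in H^N(X\times X,\cF'\boxtimes\cF)$ such that $c_1$ is cup product with $\delta$ followed by evaluation. By Lemma \ref{kunneth}, the image of $\delta$ in $R\Gamma^+(X\times X,\cF'\boxtimes\cF)$ is a morphism $\coev\colon\Lambda[-N]\to\Gamma'\otimes\Gamma$. The external product is compatible with cup products, so $T_1=(\ev\otimes\id)\circ(\id\otimes\coev)$.
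\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Torsion \'etale sheaves on $P$ have no cohomology above degree $2d$ \cite[Corollary 2.8.3]{Hub96}. So all functors in the theorem have finite cohomological amplitude, and by truncation we may assume that $A$ is bounded.

\emph{Finiteness and comparison.} Let $\epsilon$ lie in the maximal ideal of $\ri_C$. Then $\epsilon\cdot\coev$ is represented by an actual class in $H^N(\Gamma'\otimes\Gamma)$. Since $\Gamma$ is a filtered colimit of perfect complexes of $\Lambda$-modules, this class comes from $H^N(\Gamma'\otimes Q)$ for some map $u\colon Q\to\Gamma$ with $Q$ perfect. By Proposition \ref{zigzag}, the almost morphism $\epsilon\cdot\id_\Gamma$ factors through $u$. Hence
\[
\epsilon^2H^i(\Gamma)\subset u(H^i(Q)),
\]
and the right side is finitely generated because $\Lambda$ is coherent. Thus Lemma \ref{frobenius} applies. It shows that each $H^i(X,\cF)=H^i(K,\cJ(A))$ is finite, and that
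\begin{equation}\label{comparison}
R\Gamma(X,\cF)\otimes\Lambda\to\Gamma
\end{equation}
is an almost isomorphism. Only finitely many $H^i(K,\cJ(A))$ are nonzero, so the criterion in \S\ref{smoothreps} gives (i). Passing to the colimit over $K$ in \eqref{comparison}, using \eqref{colim}, gives (ii).

\emph{Duality.} Consider the cup product pairing
\begin{equation}\label{pairing}
H^i(X,\cF)\times H^{N-i}(X,\cF')\to H^N(X,\Fp)=\Fp.
\end{equation}
By \eqref{comparison} for $A$ and for $\cS A$, the map $\ev$ is obtained from these pairings by extending scalars to $\Lambda$. Suppose that $v\in H^i(X,\cF)$ pairs to zero with everything. Then $\ev(v\otimes-)$ is the zero morphism, so Proposition \ref{zigzag} shows that $v$ is almost zero in $H^i(\Gamma)$. By \eqref{comparison}, this forces $v=0$. Thus \eqref{pairing} has no left kernel. Applying this to $\cS A$, and using $\cS\cS A\cong A$, we see that it has no right kernel. Both spaces are finite-dimensional, so \eqref{pairing} is perfect.

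By Lemma \ref{lazard}, applying $R\Gamma(K,-)$ to $\phi_A$ gives the map
\[
R\Gamma(X,\cF')[2d]\to R\Gamma(X,\cF)^*[-e]
\]
adjoint to \eqref{pairing}. It is therefore an isomorphism for every small open $K\subset D^\times$. A complex $V$ of smooth representations is the colimit of the complexes $R\Gamma(K,V)$, so $\phi_A$ is an isomorphism. This proves (iii).
\end{proof}

\begin{rmk}\label{solid}
In \cite[Theorem 4.2]{HM22}, part (ii) is stated for bounded $A$ as an isomorphism of solid almost $\varphi$-modules on $BD^\times$. This is the same assertion. Indeed, such an isomorphism can be checked after forgetting $\varphi$ and pulling back to $\Spa C$. By base change for bounded objects \cite[Proposition 3.3.7]{Man22}, the target then becomes the solid cohomology of $\cF_A\otimes\ri^{+a}/p$ on $P$. Descent along a hypercover of $P$ as in \S\ref{plus} computes this by a complex of discrete modules, namely the almost complex attached to $R\Gamma^+(P,\cF_A)$.
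\end{rmk}

\end{document}
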